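\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem{lem}[thm]{Lemma}
  \newtheorem{cor}[thm]{Corollary}
  \newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
  \newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\newcommand{\wmce}{\mathrm{wmce}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bx}{\mathbf{x}}

\begin{document}

\title[Weighted homology without discretization]
{Weighted $\ell^\infty$ homology without discretization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of two theorems of Okuda and Shioya:
weighted $\ell^\infty$ homology is preserved by weakly measured coarse
equivalence, and it vanishes in degree zero exactly for weighted
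non-amenable spaces.  We compute the homology from a chain complex on the
metric measure space itself.  The first theorem then follows from one
estimate for push-forwards, and the second from minimizing a sum of
squares.  For this complex, both theorems hold without any doubling
condition.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The uniformly finite homology of Block--Weinberger \cite{BW} is a basic
invariant in coarse geometry.  It is preserved by coarse equivalences, and
in degree zero it detects amenability.  Background on these notions can be
found in Roe's book \cite{R}.

Okuda--Shioya \cite{OS1} recently carried this theory over to metric
measure spaces, or \emph{mm-spaces}.  They write $X \simeq_{\wmce} Y$ when
the measures of $X$ and $Y$, after changes by bounded factors, admit a
coupling supported on a coarse correspondence.  To a large-scale doubling
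mm-space $X$ they attach the \emph{weighted $\ell^\infty$ homology groups}
$H_n^{(\infty)}(X)$, which are defined on a discretization of $X$ (see
Section~\ref{sec:prelim} for the definitions).

In this paper, we give simpler proofs of their two main theorems.
The first one concerns invariance.

\begin{thm}[{\cite[Theorem 1.1]{OS1}}] \label{thm:main1}
For large-scale doubling mm-spaces $X$ and $Y$ with $X \simeq_{\wmce} Y$,
we have $H_n^{(\infty)}(X) \cong H_n^{(\infty)}(Y)$ in all degrees
$n \ge 0$.
\end{thm}

The second one is the weighted form of the Block--Weinberger theorem.

\begin{thm}[{\cite[Theorem 1.2]{OS1}}] \label{thm:main2}
A large-scale doubling mm-space $X$ satisfies $H_0^{(\infty)}(X) = 0$
if and only if it is weighted non-amenable.
\end{thm}

The proof of Theorem~\ref{thm:main1} in \cite{OS1} builds a transport
operator from the disintegration of a coupling, and studies its behavior
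under gluing and equivalence of couplings.  For Theorem~\ref{thm:main2},
weighted amenability is first transferred to a discretization.  There the
proof uses a weighted Eilenberg swindle, Hahn--Banach separation and a
passage from means to F\o lner sets.

In the sequel \cite{OS2}, the same authors obtain the discrete case of
Theorem~\ref{thm:main2} more quickly, from a weighted version of Whyte's
boundary criterion \cite{W}.  They quote the feasible transshipment theorem
for finite networks, extend it to locally finite networks by contraction
and compactness, and compare capacities of cuts with measures of
boundaries.  Another route in the discrete setting, by the co-area formula
and $\ell^1$--$\ell^\infty$ duality, is described for the counting measure
by Nowak--\v Spakula \cite[Section~4]{NS}.  Both arguments use bounded
geometry, so that on a general $X$ they still require the reduction to a
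discretization.

Our proofs use neither disintegration nor gluing, and they quote no flow or
duality theorem.  Amenability is never transferred from one space to
another.  We define groups $H_n(X)$ for \emph{every} mm-space and prove both
theorems for these groups (Theorems~\ref{thm:inv} and~\ref{thm:ame}).
Doubling is needed only for $H_n^{(\infty)}(X)$ to be defined, and in that
case $H_n^{(\infty)}(X) \cong H_n(X)$ (Corollary~\ref{cor:same}).

\medskip\noindent
{\bf Idea of proof.}
In \cite{OS1}, each coefficient of a chain is bounded by a weight.
We bound the mass of a chain over each set instead, by requiring
\[
|c|(A \times X^n) \le C\mu_X(B_r(A)) \qquad\text{for all } A \subset X.
\]
This condition makes sense on $X$ itself, and it survives when mass is
moved a bounded distance, however many simplices are merged.  It is
therefore preserved by an ordinary map selected from the support of a
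coupling, even a non-measurable one.  The usual prism argument, as in
\cite{BW} and \cite[Section~2]{NS}, now gives Theorem~\ref{thm:main1}.

For Theorem~\ref{thm:main2}, let $m$ be an atomic approximation of $\mu_X$
and let $c \ge 0$ be a $0$-chain.  A coupling of $m$ and $m+c$ that moves
mass a bounded distance is a $1$-chain with boundary $c$.  Non-amenability
gives Hall's marriage condition for such a coupling, and we find the
coupling by minimizing a weighted sum of squares of the unmet demands.

These last steps have precedents.  The passage from an isoperimetric
inequality to Hall's condition is familiar from the theory of paradoxical
metric spaces \cite{DSS,CGH,W}, and Ponzi schemes were formulated in terms
of measures by Miyauchi \cite{M}.  Our Lemma~\ref{lem:Hall} is a variant of
the theorems of Hall and Strassen \cite{S} (see \cite{ST} for infinite
measures on $\R^d$).  The quadratic minimization in its proof is borrowed
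from Fujishige \cite{F} and from Hajek's work on load balancing
\cite{H1,H2}.  Our contribution is the chain complex, together with the
observation that it reduces both theorems to these elementary arguments.

\medskip\noindent
{\bf Organization of the paper.}
In Section~\ref{sec:prelim}, we collect the definitions.
In Section~\ref{sec:chains}, we construct the chain complex.
In Sections~\ref{sec:inv} and~\ref{sec:ame}, we prove
Theorems~\ref{thm:main1} and~\ref{thm:main2}, respectively.
In Section~\ref{sec:appendix}, we recall why discretizations exist, a fact
that enters only through the definition of $H_n^{(\infty)}(X)$.

\section{Preliminaries}
\label{sec:prelim}

In this section, we set up notation and state the definitions from
\cite{OS1} that occur in the main theorems.

An \emph{mm-space} $X$ is a complete separable metric space $(X,d_X)$ with
a Borel measure $\mu_X$ that has full support and is finite on bounded sets.
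For any $A \subset X$ and $r > 0$, we put
\[
B_r(A) := \{\,x \in X \mid d_X(x,A) \le r\,\}, \qquad
\partial_r A := B_r(A) \cap B_r(A^c).
\]
These sets are closed, whether or not $A$ is Borel, and
$B_s(B_r(A)) \subset B_{r+s}(A)$.
For $\bx = (x_0,\dots,x_n) \in X^{n+1}$, let
$\diam\bx := \max_{i,j} d_X(x_i,x_j)$.
The map $p_{\hat i} : X^{n+1} \to X^n$ deletes the coordinate $x_i$.

We treat a real function $c$ on a set as an atomic signed measure.
Thus $c(A) := \sum_{s \in A} c(s)$, provided that $c \ge 0$ or the sum
converges absolutely.  The \emph{push-forward} of $c$ by a map $F$ is the
function $F_\bullet c(t) := c(F^{-1}(t))$, provided that all these sums
converge absolutely.  The boundary of a function $c$ on $X^{n+1}$ is
\begin{equation} \label{eq:bdy}
\partial c := \sum_{i=0}^n (-1)^i (p_{\hat i})_\bullet c
\quad (n \ge 1), \qquad \partial c := 0 \quad (n = 0).
\end{equation}

\begin{defn}[Weakly measured coarse equivalence] \label{defn:wmce}
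A set $S \subset X \times Y$ is a \emph{coarse correspondence} if there are
$D > 0$ and a function $\rho : (0,\infty) \to (0,\infty)$ with the following
properties.
\begin{enumerate}
\item
Each point of $X$ is within distance $D$ of the first coordinate of some
element of $S$, and likewise for $Y$ and the second coordinate.
\item
For $(x,y),(x',y') \in S$, if one of $d_X(x,x')$ and $d_Y(y,y')$ is at most
$t$, then the other is at most $\rho(t)$.
\end{enumerate}
We write $X \simeq_{\wmce} Y$ if there are a Borel measure $\sigma$ on
$X \times Y$ and $\lambda \ge 1$ such that $\supp\sigma$ is a coarse
correspondence and the marginals $\nu_X,\nu_Y$ of $\sigma$ satisfy
\[
\lambda^{-1}\mu_X \le \nu_X \le \lambda\mu_X, \qquad
\lambda^{-1}\mu_Y \le \nu_Y \le \lambda\mu_Y.
\]
If this is possible with $\lambda = 1$, then $X$ and $Y$ are
\emph{measured coarsely equivalent}.
\end{defn}

\begin{defn}[BGR discretization]
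A discrete mm-space $\Gamma$ is \emph{BGR} if, for each $r > 0$, the
cardinalities $\# B_r(x)$ and the ratios $\mu_\Gamma(x)/\mu_\Gamma(y)$ are
bounded over all $x,y \in \Gamma$ with $d_\Gamma(x,y) \le r$.
It is a \emph{BGR discretization} of $X$ if, in addition, it is measured
coarsely equivalent to $X$.
\end{defn}

An mm-space $X$ is \emph{large-scale doubling} if there is $r_0 > 0$ such
that $\sup_x \mu_X(B_{2r}(x))/\mu_X(B_r(x)) < \infty$ for each $r \ge r_0$.
Such a space has a BGR discretization (Lemma~\ref{lem:net}).

\begin{defn}[Weighted $\ell^\infty$ homology] \label{defn:OS}
For a BGR space $\Gamma$, let $C_n^{(\infty)}(\Gamma)$ consist of the
functions $c : \Gamma^{n+1} \to \R$ for which there are $C,r > 0$ such that
$c(\bx) = 0$ when $\diam\bx > r$, and
\[
|c(\bx)| \le C w(\bx), \qquad
w(\bx) := (\mu_\Gamma(x_0)\cdots\mu_\Gamma(x_n))^{\frac1{n+1}},
\]
for all $\bx$.  For a large-scale doubling mm-space $X$, the group
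$H_n^{(\infty)}(X)$ is the $n$-th homology of
$(C_*^{(\infty)}(\Gamma),\partial)$, where $\Gamma$ is a BGR discretization
of $X$.
\end{defn}

Our proofs also show that this is a chain complex and that its homology
does not depend on $\Gamma$.

\section{Chains on Metric Measure Spaces}
\label{sec:chains}

In this section, we define a chain complex on an arbitrary mm-space and
compare it with the complex of Definition~\ref{defn:OS}.
Let $X$ and $Y$ be mm-spaces.

\begin{defn}[$C_n(X)$]
For $n \ge 0$, a function $c : X^{n+1} \to \R$ is an \emph{$n$-chain with
constants} $C,r > 0$ if
\begin{align*}
\tag{$\Delta$} & c(\bx) = 0 \quad\text{whenever } \diam\bx > r,\\
\tag{M} & |c|(A \times X^n) \le C\mu_X(B_r(A))
\quad\text{for every } A \subset X.
\end{align*}
We denote by $C_n(X)$ the vector space of all $n$-chains, with any constants.
\end{defn}

If $c$ is a chain, then so are $|c|$ and the positive and negative parts
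of $c$.

\begin{defn}[Admissible map]
A map $f : X \to Y$, not necessarily measurable, is \emph{admissible} if
there are a function $\rho : (0,\infty) \to (0,\infty)$ and $L > 0$ such
that $d_X(x,x') \le t$ implies $d_Y(f(x),f(x')) \le \rho(t)$, and
\[
\mu_X(A) \le L\mu_Y(B_L(f(A))) \qquad\text{for every Borel set } A \subset X.
\]
\end{defn}

The identity map is admissible.  The next lemma covers the boundary
operator, the chain maps and the chain homotopies at once.

\begin{lem} \label{lem:push}
Let $f : X \to Y$ be admissible, let $D \ge 0$, and let
$F : X^{n+1} \to Y^{k+1}$ be a map.  Assume that, for every $\bx$, each
coordinate of $F(\bx)$ is within distance $D$ of one of
$f(x_0),\dots,f(x_n)$.  Then $F_\bullet$ is a well-defined linear map from
$C_n(X)$ to $C_k(Y)$.
\end{lem}

\begin{proof}
Let $c$ be an $n$-chain with constants $C,r$, and put $s := D + \rho(r)$.
If $c(\bx) \neq 0$, then all coordinates of $F(\bx)$ are within distance $s$
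of $f(x_0)$.  In particular, $\diam F(\bx) \le 2s$.

For $A \subset Y$, put $A' := f^{-1}(B_s(A))$ and $t := s + \rho(r+1)$,
so that $f(B_r(A')) \subset B_t(A)$.
If $c(\bx) \neq 0$ and $F(\bx) \in A \times Y^k$, then $x_0 \in A'$.  Hence,
\[
|c|(F^{-1}(A \times Y^k)) \le C\mu_X(B_r(A')) \le CL\mu_Y(B_{t+L}(A)).
\]
Taking $A$ to be a point, we see that the sums defining $F_\bullet c$
converge absolutely.  The two estimates now give ($\Delta$) and (M) for
$F_\bullet c$.
\end{proof}

For composable maps $F$ and $G$ as in Lemma~\ref{lem:push}, we have
$(G \circ F)_\bullet c = G_\bullet F_\bullet c$, because the finiteness of
$G_\bullet F_\bullet |c|$ allows us to regroup the sums.

The lemma applies to $p_{\hat i}$ with $f = \id_X$.  Thus \eqref{eq:bdy}
defines $\partial : C_n(X) \to C_{n-1}(X)$, where $C_{-1}(X) := 0$.
The identities
$p_{\hat j} \circ p_{\hat i} = p_{\widehat{i-1}} \circ p_{\hat j}$ for
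$j < i$ give $\partial\partial = 0$.  We denote the homology of this complex
by $H_n(X)$.

For admissible $f : X \to Y$, the lemma also applies to
$\bx \mapsto (f(x_0),\dots,f(x_n))$.  These maps commute with the deletion
of coordinates, so their push-forwards form a chain map
$f_\bullet : C_*(X) \to C_*(Y)$.

\begin{prop} \label{prop:same}
If $\Gamma$ is a BGR space, then $C_n(\Gamma) = C_n^{(\infty)}(\Gamma)$
for all $n \ge 0$.
\end{prop}

\begin{proof}
Fix $r > 0$.  Since $\Gamma$ is BGR, the numbers $w(\bx)$,
$\mu_\Gamma(x_0)$ and $\mu_\Gamma(B_r(x_0))$ agree up to bounded factors on
the set of tuples with $\diam\bx \le r$.  Thus (M) with $A = \{x_0\}$ gives
$C_n(\Gamma) \subset C_n^{(\infty)}(\Gamma)$.
Conversely, at most $(\sup_x \# B_r(x))^n$ such tuples start at a given
$x_0$.  Summing $|c(\bx)| \le Cw(\bx)$ over those with $x_0 \in A$, we bound
$|c|(A \times \Gamma^n)$ by a constant multiple of $\mu_\Gamma(A)$.
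\end{proof}

\section{Invariance of the Homology}
\label{sec:inv}

In this section, we replace a coupling by a pair of maps and deduce
Theorem~\ref{thm:main1}.  The maps are selected in the standard way, as in
the appendix of \cite{OS1}.

\begin{lem} \label{lem:maps}
If $X \simeq_{\wmce} Y$, then there are admissible maps $f : X \to Y$ and
$g : Y \to X$ such that $g \circ f$ and $f \circ g$ are at bounded distance
from the identity maps.
\end{lem}

\begin{proof}
Let $\sigma$, $\lambda$, $S := \supp\sigma$, $D$ and $\rho$ be as in
Definition~\ref{defn:wmce}.  For $x \in X$ and $y \in Y$, choose
$(x^*,f(x)) \in S$ and $(g(y),y^*) \in S$ with $d_X(x,x^*) \le D$ and
$d_Y(y,y^*) \le D$.  Then $d_X(x,x') \le t$ implies
$d_Y(f(x),f(x')) \le \rho(t+2D)$.  Moreover,
\[
d_Y(f(x),y) \le \rho(D), \quad d_X(x,g(y)) \le \rho(D)
\qquad\text{for all } (x,y) \in S.
\]
By separability, $\sigma$ is concentrated on $S$.  The first inequality
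therefore gives, for every Borel set $A \subset X$,
\[
\mu_X(A) \le \lambda\sigma(A \times Y)
\le \lambda\sigma\bigl(X \times B_{\rho(D)}(f(A))\bigr)
\le \lambda^2\mu_Y\bigl(B_{\rho(D)}(f(A))\bigr).
\]
Thus $f$ is admissible.  The second inequality, applied to $(x^*,f(x))$,
gives $d_X(x,g(f(x))) \le D + \rho(D)$.
The assertions on $g$ and $f \circ g$ follow by symmetry.
\end{proof}

\begin{thm} \label{thm:inv}
For any mm-spaces $X$ and $Y$ with $X \simeq_{\wmce} Y$, the complexes
$C_*(X)$ and $C_*(Y)$ are chain homotopy equivalent.  In particular,
$H_n(X) \cong H_n(Y)$ for all $n \ge 0$.
\end{thm}

\begin{proof}
Take $f$ and $g$ from Lemma~\ref{lem:maps} and write $x' := g(f(x))$.  Put
\begin{align*}
h_i(\bx) &:= (x_0,\dots,x_i,x_i',\dots,x_n'), && 0 \le i \le n,\\
q_i(\bx) &:= (x_0,\dots,x_{i-1},x_i',\dots,x_n'), && 0 \le i \le n+1.
\end{align*}
Since $d_X(x,x')$ is bounded, Lemma~\ref{lem:push} applies to these maps,
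with $\id_X$ as the admissible map.  We obtain the prism operator
$h := \sum_{i=0}^n (-1)^i (h_i)_\bullet : C_n(X) \to C_{n+1}(X)$.  We have
\[
p_{\hat j} \circ h_i =
\begin{cases}
h_{i-1} \circ p_{\hat j} & \text{if } j < i,\\
q_j & \text{if } j = i \text{ or } j = i+1,\\
h_i \circ p_{\widehat{j-1}} & \text{if } j > i+1.
\end{cases}
\]
The terms of $\partial h$ from the first and third cases cancel $h\partial$,
and hence
\[
\partial h + h\partial
= \sum_{i=0}^n \bigl((q_i)_\bullet - (q_{i+1})_\bullet\bigr)
= g_\bullet f_\bullet - \id.
\]
By symmetry, $f_\bullet g_\bullet$ is also chain homotopic to the identity.
\end{proof}

\begin{cor} \label{cor:same}
If $X$ is large-scale doubling, then $H_n^{(\infty)}(X) \cong H_n(X)$ for
all $n \ge 0$, whichever BGR discretization $\Gamma$ is used.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:same}, the left-hand side is $H_n(\Gamma)$.
Apply Theorem~\ref{thm:inv} to $\Gamma$ and $X$.
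\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Corollary~\ref{cor:same} and Theorem~\ref{thm:inv} give
$H_n^{(\infty)}(X) \cong H_n(X) \cong H_n(Y) \cong H_n^{(\infty)}(Y)$.
\end{proof}

\section{Zeroth Homology and Weighted Amenability}
\label{sec:ame}

In this section, we determine when $H_0(X)$ vanishes and deduce
Theorem~\ref{thm:main2}.  Let $X$ be an arbitrary mm-space.

\begin{defn}[Weighted non-amenability]
We call $X$ \emph{weighted non-amenable} if there are $C,r > 0$ such that
\begin{equation} \label{eq:isop}
\mu_X(\Omega) \le C\mu_X(\partial_r\Omega)
\qquad\text{for every bounded Borel set } \Omega \subset X.
\end{equation}
\end{defn}

This is the negation of the F\o lner condition by which weighted
amenability is defined in \cite{OS1}.

Fix a dense sequence in $X$, and let $\pi(x)$ be its first term within
distance $1$ of $x$.  The map $\pi$ is Borel and has countable image.
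The function $m(x) := \mu_X(\pi^{-1}(x))$ satisfies
\begin{equation} \label{eq:m}
m(A) \le \mu_X(B_1(A)), \qquad \mu_X(\Omega) \le m(B_1(\Omega))
\end{equation}
for every set $A$ and every Borel set $\Omega$.
In particular, $m \in C_0(X)$.

\subsection{From Vanishing to the Isoperimetric Inequality}
As in \cite{BW,OS1}, this direction is proved by summing a boundary over a
bounded set.

\begin{prop} \label{prop:easy}
If $m = \partial\psi$ for some $\psi \in C_1(X)$, then $X$ is weighted
non-amenable.
\end{prop}

\begin{proof}
Let $C,r$ be constants for $\psi$.  Let $\Omega$ be a bounded Borel set and
put $U := B_1(\Omega)$.  By \eqref{eq:m},
\[
\mu_X(\Omega) \le m(U) = \psi(X \times U) - \psi(U \times X)
= \psi(U^c \times U) - \psi(U \times U^c),
\]
where the sums converge absolutely since $|\psi|(B_r(U) \times X) < \infty$.
Every pair contributing to the last two terms has its first coordinate in
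$\partial_r U$.  Therefore,
\[
\mu_X(\Omega) \le |\psi|(\partial_r U \times X)
\le C\mu_X(B_r(\partial_r U)) \le C\mu_X(\partial_{2r+1}\Omega).
\qedhere
\]
\end{proof}

\subsection{From the Isoperimetric Inequality to Vanishing}
We need the following marriage lemma, in which $\psi(x,y)$ is the mass that
$x$ sends to $y$.

\begin{lem} \label{lem:Hall}
Let $0 \le \alpha \le \beta$ be functions on $X$ that are summable on
bounded sets, and let $R > 0$.  Assume that
\[
\beta(A) \le \alpha(B_R(A)) \qquad\text{for every finite set } A \subset X.
\]
Then there is $\psi : X^2 \to [0,\infty)$, vanishing on pairs at distance
greater than $R$, such that $\psi(\{x\} \times X) = \alpha(x)$ and
$\psi(X \times \{y\}) = \beta(y)$ for all $x,y \in X$.
\end{lem}

\begin{proof}
We may replace $X$ by the countable set $\{\beta > 0\}$.
Let $K$ be the set of all $\psi : X^2 \to [0,\infty)$ that vanish on pairs
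at distance greater than $R$ and satisfy
\[
\psi(\{x\} \times X) = \alpha(x), \qquad
e_\psi(y) := \beta(y) - \psi(X \times \{y\}) \ge 0
\]
for all $x,y$.  It contains the function equal to $\alpha$ on the diagonal
and to $0$ elsewhere.  It lies in the compact product of the intervals
$[0,\min\{\beta(x),\beta(y)\}]$ over the pairs with $d_X(x,y) \le R$.
On this product, each row sum and each column sum converges uniformly,
because $\beta$ is summable on balls.  These sums are thus continuous, and
$K$ is compact.

Choose $a : X \to (0,\infty)$ with $\sum_y a(y)(1+\beta(y))^2 < \infty$.
Since $0 \le e_\psi \le \beta$, the function
\[
E(\psi) := \sum_{y \in X} a(y)\, e_\psi(y)^2
\]
is continuous on $K$.  Let $\psi$ minimize it.  The function $u := a e_\psi$
is nonnegative and summable, and it suffices to prove $u = 0$.

We first show that
\begin{equation} \label{eq:balance}
\psi(x,z) > 0,\ \ d_X(x,y) \le R \quad\Longrightarrow\quad u(y) \le u(z).
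\end{equation}
If instead $u(y) > u(z)$, then $y \neq z$ and $e_\psi(y) > 0$.  Moving a
small mass $\varepsilon > 0$ from $(x,z)$ to $(x,y)$ therefore keeps $\psi$
in $K$.  It changes $E$ by
\[
2\varepsilon\,(u(z) - u(y)) + \varepsilon^2 (a(y) + a(z)),
\]
which is negative for small $\varepsilon$.  This contradicts minimality.

Suppose now that $u$ takes a value $t > 0$.  The set $A := \{u \ge t\}$ is
nonempty, and it is finite because $u$ is summable.  By \eqref{eq:balance},
every $x \in B_R(A)$ sends all of its mass into $A$.  Hence,
\[
\alpha(B_R(A)) \le \psi(X \times A) = \beta(A) - e_\psi(A) < \beta(A),
\]
contrary to the assumption.
\end{proof}

\begin{thm} \label{thm:ame}
An mm-space $X$ satisfies $H_0(X) = 0$ if and only if it is weighted
non-amenable.
\end{thm}

\begin{proof}
If $H_0(X) = 0$, then Proposition~\ref{prop:easy} applies.

Conversely, assume \eqref{eq:isop}.  For a bounded Borel set $A$, the set
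$\Omega := B_{2r}(A)$ contains $A$ and satisfies
$\partial_r\Omega \subset B_{3r}(A) \setminus A$.  Hence,
\begin{equation} \label{eq:expand}
\mu_X(B_{3r}(A)) \ge (1 + C^{-1})\,\mu_X(A).
\end{equation}

Let $c \in C_0(X)$.  To show that $c$ is a boundary, we may treat its
positive and negative parts separately, and so we assume $c \ge 0$.
Let $C',r'$ be constants for the chain $m + c$.  Choose an integer $k \ge 1$
with $(1+C^{-1})^k \ge C'$, and put $R := r' + 3kr + 1$.
Using \eqref{eq:expand} $k$ times and then \eqref{eq:m}, we obtain
\[
(m+c)(A) \le C'\mu_X(B_{r'}(A)) \le \mu_X(B_{r'+3kr}(A)) \le m(B_R(A))
\]
for every finite set $A$.  Let $\psi$ be given by Lemma~\ref{lem:Hall} for
$\alpha = m$ and $\beta = m+c$.  It satisfies ($\Delta$), and it satisfies
(M) because $\psi(A \times X) = m(A) \le \mu_X(B_1(A))$ for every
$A \subset X$.  Thus $\psi \in C_1(X)$ and $\partial\psi = (m+c) - m = c$.
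\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Combine Theorem~\ref{thm:ame} with Corollary~\ref{cor:same}.
\end{proof}

\section{Appendix}
\label{sec:appendix}

For completeness, we include the net construction that underlies
Definition~\ref{defn:OS}.  It is standard, and is essentially the one in
\cite[Section~6]{OS1}.

\begin{lem} \label{lem:net}
Every large-scale doubling mm-space $X$ has a BGR discretization.
\end{lem}

\begin{proof}
Let $\Gamma \subset X$ be a maximal set with pairwise distances greater
than $2r_0$.  It is countable, the balls $B_{r_0}(y)$, $y \in \Gamma$, are
disjoint, and the balls $B_{2r_0}(y)$ cover $X$.  Enumerate $\Gamma$.
Let $P : X \to \Gamma$ send $B_{r_0}(y)$ to $y$, and every remaining point
to the first element of $\Gamma$ within distance $2r_0$ of it.
Put $\mu_\Gamma := P_\bullet\mu_X$.  The measure $(\id_X,P)_\bullet\mu_X$
has the fully supported marginals $\mu_X$ and $\mu_\Gamma$, and its support
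lies in $\{d_X \le 2r_0\}$.  This support is therefore a coarse
correspondence.

For $x,y \in \Gamma$ with $d_X(x,y) \le r$, repeated doubling gives
\[
\mu_\Gamma(\Gamma \cap B_r(x)) \le \mu_X(B_{2r+2r_0}(y))
\le C_r\mu_X(B_{r_0}(y)) \le C_r\mu_\Gamma(y),
\]
with $C_r$ independent of $x$ and $y$.  In particular,
$\mu_\Gamma(x) \le C_r\mu_\Gamma(y)$.  Summing the displayed inequality over
$y \in \Gamma \cap B_r(x)$ yields $\#(\Gamma \cap B_r(x)) \le C_r$.
\end{proof}

\end{document}
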